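\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs,hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ch}{\mathrm{ch}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Subadditive set functions and the size of ultrametric subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $D>2$ we construct arbitrarily large $n$-point metric spaces in which no subset of more than $n^{\frac{D-2}{D+2}+o(1)}$ points embeds with distortion $D$ into an ultrametric. It follows that for every exponent, the distortion in the nonlinear Dvoretzky theorem of Naor and Tao is within a factor $e/2$ of the best possible. A refinement shows that the optimal constant in place of their $2e$ exceeds $4.03$.

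The spaces are built from subadditive set functions. These are defined by circuits whose gates are kept nearly independent by a dominating digraph of large girth.
\end{abstract}

\maketitle

\section{Introduction}

A metric $\rho$ is an \emph{ultrametric} if $\rho(x,y)\le\max\{\rho(x,z),\rho(z,y)\}$ for all $x,y,z$. A metric space $(S,d)$ embeds into an ultrametric with \emph{distortion} $D$ if $d\le\rho\le Dd$ for some ultrametric $\rho$ on $S$. Let $\theta^*(D)$ be the supremum of the exponents $\theta$ such that, for large $n$, every $n$-point metric space has a subset of at least $n^\theta$ points admitting such an embedding.

This quantity arose from the nonlinear Dvoretzky problem of Bourgain, Figiel and Milman~\cite{BFM}, which concerns large subsets that embed into Hilbert space. Finite ultrametrics are isometric to subsets of Hilbert space, and the general positive results on that problem go through them. Bartal, Linial, Mendel and Naor~\cite{BLMN} proved that $\theta^*(D)$ vanishes for $D<2$ and is positive for $D>2$. Mendel and Naor~\cite{MN07} showed that $1-\theta^*(D)=O(1/D)$, and Naor and Tao obtained the following explicit bound.

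\begin{theorem}[\cite{NT}]\label{thm:NT}
If $\theta\in(0,1)$ and $\frac2D=(1-\theta)\theta^{\frac{\theta}{1-\theta}}$, then $\theta^*(D)\ge\theta$. In particular, $\theta^*(D)\ge 1-2e/D$ for all $D>2$.
\end{theorem}

Later work added further structure to the conclusion, with larger constants; see~\cite{MN13,ACEFN,Bar,Men}. In the opposite direction, the closest published result that we know is the estimate $\theta^*(D)\le1-c/D$ of~\cite{BLMN}, where $c>0$ is an unspecified constant. It comes from expanders, and it applies to Hilbert space as well. Naor and Tao showed that their exponent is optimal for their method, and asked about its behavior at both ends of the range: does $\theta^*(2+\e)$ tend to $0$ with $\e$, and what is $\limsup_{D\to\infty}D(1-\theta^*(D))$?

We show that no method can improve the distortion in Theorem~\ref{thm:NT} by more than a small factor.

\begin{theorem}\label{thm:main}
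For every $D>2$,
\begin{equation}\label{eq:main}
\theta^*(D)\le\frac{D-2}{D+2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:main2}
\liminf_{D\to\infty}D\bigl(1-\theta^*(D)\bigr)\ge\frac{891}{221}>4.03.
\end{equation}
\end{theorem}

Thus $\theta^*(2+\e)\le\e/4$, and the constant in the second question lies between $4.03$ and $2e<5.44$. By~\eqref{eq:main}, guaranteeing $n^\theta$ points requires distortion at least $2(1+\theta)/(1-\theta)$. For example, the optimal distortion for $\sqrt n$ points lies between $6$ and $8$. The ratio of the distortion in Theorem~\ref{thm:NT} to this lower bound is $\theta^{-\theta/(1-\theta)}/(1+\theta)$. Its logarithmic derivative is $\sum_{k\ge0}\bigl(\frac1{k+2}-\frac1{2^{k+1}}\bigr)(1-\theta)^k\ge0$, so it increases from $1$ to $e/2<1.36$ as $\theta$ runs through $(0,1)$.

Theorem~\ref{thm:main} also holds for embeddings into tree metrics; see the end of Section~\ref{sec:metric}. We do not prove it for embeddings into Hilbert space.

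\subsection{Set functions and limitations of ultrametric subsets}

A \emph{cost} on a finite set $\Omega$ is a monotone, subadditive function $\Phi:2^\Omega\to[0,\infty)$ that vanishes exactly at $\emptyset$. A \emph{chain} is a family of subsets of $\Omega$ that is totally ordered by inclusion. We write $[q]=\{1,\ldots,q\}$.

\begin{definition}[Compressible cost]
A cost $\Phi$ on $\Omega$ is \emph{$(\alpha,\beta)$-compressible} if for every chain $\mathscr C$ there is $W\subseteq\Omega$ with $|W|\ge\beta|\Omega|$ such that
$$\Phi(W\cap F)\le\alpha\Phi(F)\qquad\text{for all }F\in\mathscr C.$$
\end{definition}

\begin{theorem}[Metric spaces via costs]\label{thm:metric}
If an $(\alpha,\beta)$-compressible cost exists, then $\theta^*(D)\le1-\beta$ for all $2<D<2/\alpha$.
\end{theorem}

The space is $[q]^\Omega$ with $q$ large. Two points that differ on a set $A$ of coordinates are at a distance between $\Phi(A)$ and $2\Phi(A)$, and a random graph makes both extremes ubiquitous. This extends the use of random graphs with distances $1$ and $2$ in~\cite{BLMN}. The clusters of an ultrametric subset then give rise to a chain, and the coordinates in $W$ are lost, as in Singleton's bound for codes~\cite{Sin}.

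\subsection{The circuit construction and admissible densities}

For the cost $\Phi(A)=|A|$ one cannot do better than $\beta=\alpha$. Better costs are obtained from solutions of an inequality in two real variables. A \emph{profile} is a continuous concave function $g:[0,\infty)\to[0,1]$ that has $g(0)=0$, is strictly increasing on $[0,1]$, and equals $1$ on $[1,\infty)$.

\begin{definition}[Admissible density]\label{def:adm}
Let $\alpha\in(0,1)$. A number $\beta$ is an \emph{admissible density} for $\alpha$ if there are a profile $g$ and a nondecreasing function $\psi:[0,1]\to[0,1]$ with $\int_0^1\psi=\beta$ such that for all $r,u\in[0,1]$,
\begin{equation}\label{eq:adm}
\int_{g(r)+g(u)-g(r+u)}^{g(r)}\psi(v)\,dv\le g(u+\alpha r)-g(u).
\end{equation}
\end{definition}

The lower limit of integration lies in $[0,\min\{g(r),g(u)\}]$. Inequality~\eqref{eq:adm} extends to all $r,u\ge0$, because both sides vanish for $u\ge1$ and the left side is constant in $r\ge1$.

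\begin{theorem}[Costs via admissible densities]\label{thm:cost}
If $\beta$ is an admissible density for $\alpha$, then for every $\eta\in(0,1)$ there is an $(\alpha+\eta,\beta-2\eta)$-compressible cost.
\end{theorem}

\begin{theorem}[Two admissible densities]\label{thm:profiles}
For every $\alpha\in(0,1)$ the density $\frac{2\alpha}{1+\alpha}$ is admissible. As $\alpha\to0$ there are admissible densities of size $\bigl(\frac{891}{442}-o(1)\bigr)\alpha$.
\end{theorem}

These three theorems imply Theorem~\ref{thm:main}. Let $\eta\to0$, and then let $\alpha\nearrow2/D$ for~\eqref{eq:main}, or take $\alpha=2/(D+1)$ for~\eqref{eq:main2}.

Here is an informal account of~\eqref{eq:adm}. We try to maintain the rule that a set of cost $r$ has density at most $g(r)$. Given a chain, order $\Omega$ along it, and put the point of relative rank $v$ into $W$ with probability $\psi(v)$. For a member $F$ of cost $r$, we wish to declare that $W\cap F$ costs $\alpha r$. If $U$ is an older set of cost $u$ and density $g(u)$, then the rule applied to $U\cup F$ bounds the density of $F\setminus U$ by $g(u+r)-g(u)$. So $W\cap F$ adds to $U$ at most the left side of~\eqref{eq:adm}, and the rule survives.

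The difficulty is that each declaration creates new cheap chains, while a finite set $\Omega$ has only a finite supply of fresh randomness. We therefore reuse the random variables. They are indexed by the vertices of a digraph in which any few vertices have a common dominator and span no cycle. An average over truncation depths ensures that only a few of them ever need to be considered together.

We have not determined $\theta^*(D)$, and we do not raise the lower bound of Theorem~\ref{thm:NT}. The purpose of~\eqref{eq:main2}, whose constant is not optimized, is to show that~\eqref{eq:main} is strict for large $D$. Whether $2e$ is the optimal constant remains open.

\section{Randomized doubling}\label{sec:metric}

In this section we prove Theorem~\ref{thm:metric}. Fix a cost $\Phi$ on $\Omega$, let $N=|\Omega|$, and let $X=[q]^\Omega$ with $q\ge2$. For $x,y\in X$ put $\Delta(x,y)=\{\omega:x_\omega\ne y_\omega\}$. Let $L=\lceil C\log q\rceil$, where $C$ is sufficiently large in terms of $N$. For $A\neq\emptyset$, an \emph{$A$-sunflower} is a set of $L$ points of $X$, any two of which satisfy $\Delta(x,y)=A$.

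\begin{lemma}[Doubling lemma]\label{lem:double}
There is a metric $d$ on $X$ such that every $A$-sunflower contains two distinct points at distance at most $\Phi(A)$, and two points at distance at least $2\Phi(A)$.
\end{lemma}

\begin{proof}
Take a random graph on $\Omega\times[q]$ whose edges are present independently with probability $1/2$. For $x\ne y$ consider the disjoint vertex sets
$$\{(\omega,x_\omega):\omega\in\Delta(x,y)\}\quad\text{and}\quad\{(\omega,y_\omega):\omega\in\Delta(x,y)\}.$$
Call the pair $x,y$ \emph{full} if all edges between these sets are present, and \emph{empty} if none is. Each of these events has probability at least $2^{-N^2}$. Different pairs in one sunflower involve disjoint sets of potential edges. Hence the probability that some sunflower lacks a full pair or lacks an empty pair is at most
$$2q^{NL}\exp\Bigl(-2^{-N^2}\tbinom L2\Bigr)<1.$$
Fix a graph for which every sunflower has pairs of both kinds.

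Give a full pair $x,y$ the length $\Phi(\Delta(x,y))$, give any other pair the length $2\Phi(\Delta(x,y))$, and let $d$ be the shortest path metric. It remains to prove that an empty pair $x,y$ with $\Delta(x,y)=A$ has $d(x,y)\ge2\Phi(A)$. Define
$$f(z)=\Phi(\Delta(x,z)\cap A)-\Phi(\Delta(y,z)\cap A).$$
As $f(y)-f(x)=2\Phi(A)$, it is enough to bound $f(z')-f(z)$ by the length of the pair $z,z'$. Each of the two terms of $f$ changes by at most $\Phi(\Delta(z,z'))$. So we only need to show that the pair $z,z'$ is not full when $\Phi(\Delta(x,\cdot)\cap A)$ increases and $\Phi(\Delta(y,\cdot)\cap A)$ decreases. In that case there are $\omega,\omega'\in A$ with $z_\omega=x_\omega\ne z'_\omega$ and $z'_{\omega'}=y_{\omega'}\ne z_{\omega'}$. Both coordinates lie in $\Delta(z,z')$, and $(\omega,z_\omega)$ is not adjacent to $(\omega',z'_{\omega'})$ because the pair $x,y$ is empty.
\end{proof}

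For a nonempty $Y\subseteq X$, let $A(Y)$ be the set of coordinates that are not constant on $Y$. The next lemma is a form of the sunflower argument of Erd\H os and Rado~\cite{ER}.

\begin{lemma}[Splitting lemma]\label{lem:split}
Every nonempty $Y\subseteq X$ can be partitioned into at most $M=(LN)^N$ parts $Z$, each of which is a singleton or contains an $A(Z)$-sunflower.
\end{lemma}

\begin{proof}
We show by induction on $|A(Y)|$ that $(LN)^{|A(Y)|}$ parts suffice. Suppose that $Y$ is not itself an allowed part. Choose a maximal subset of $Y$ whose points differ pairwise on all of $A(Y)$. It has fewer than $L$ points, and each point of $Y$ agrees with one of them in some coordinate of $A(Y)$. This divides $Y$ into at most $LN$ sets with fewer nonconstant coordinates, to which the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $\Phi$ be $(\alpha,\beta)$-compressible, and let $d$ be given by Lemma~\ref{lem:double}. Suppose that $S\subseteq X$ carries an ultrametric $\rho$ with $d\le\rho\le Dd$. Below, $\delta$ and $\delta'$ range over the positive values of $\Phi$.

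For each $\delta$, the relation $\rho(x,y)\le D\delta$ is an equivalence relation on $S$. Partition each of its classes by Lemma~\ref{lem:split}, and number the parts within each class by distinct elements of $[M]$. A part $Z$ has diameter at most $D\delta$, so $\Phi(A(Z))\le D\delta/2$ by Lemma~\ref{lem:double}. Color $x\in S$ by recording, for every $\delta$, the number of its part $Z$ and the set $A(Z)$. This uses at most $(2^NM)^{2^N}$ colors.

Fix a color class $S'$, with recorded sets $A_\delta$. If $x,y\in S'$ and $d(x,y)\le\delta$, then $x$ and $y$ lie in the same part at every level $\delta'\ge\delta$. The sets $F_\delta=\bigcap_{\delta'\ge\delta}A_{\delta'}$ therefore form a chain such that $\Phi(F_\delta)\le D\delta/2$ and
\begin{equation}\label{eq:chain}
x,y\in S',\quad d(x,y)\le\delta\quad\Longrightarrow\quad\Delta(x,y)\subseteq F_\delta.
\end{equation}
Let $W$ be the set that compressibility provides for this chain.

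We claim that $S'$ contains no $A$-sunflower with $A\subseteq W$. Otherwise, put $\delta=\Phi(A)$. Lemma~\ref{lem:double} and~\eqref{eq:chain} give $A\subseteq F_\delta$, and so
$$\delta\le\Phi(W\cap F_\delta)\le\alpha\Phi(F_\delta)\le\frac{\alpha D}{2}\,\delta<\delta,$$
a contradiction. By Lemma~\ref{lem:split}, at most $M$ points of $S'$ can therefore agree outside $W$. Writing $n=|X|=q^N$, we obtain
$$|S|\le(2^NM)^{2^N}Mq^{N-|W|}\le n^{1-\beta+o(1)}\qquad\text{as }q\to\infty.\qedhere$$
\end{proof}

The same bound holds if $d\le d_T\le Dd$ on $S$ for a tree metric $d_T$. Normalize $\Phi$ so that nonzero distances are at least $1$, and note that the diameter of $X$ is at most $2\Phi(\Omega)$. Choose $\e>0$ with $D+2\e<2/\alpha$. Root the tree at a point of $S$, and divide $S$ into a number of sets that is bounded independently of $q$, in each of which the depths lie in an interval $[b-\e,b]$. On such a set, $2(b-\mathrm{depth}(x\wedge y))$ for $x\ne y$ defines an ultrametric between $d_T$ and $d_T+2\e$, where $x\wedge y$ is the last common ancestor. Its distortion is at most $D+2\e$.

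\section{Acyclic circuits}\label{sec:cost}

We now prove Theorem~\ref{thm:cost}. Fix $\alpha,\beta,g,\psi$ as in Definition~\ref{def:adm}, and $\eta\in(0,1)$. We first extend~\eqref{eq:adm} so that it covers several sets that are thinned by the same random variable. For $r\ge0$ and $t\in[0,1]$, let $\lambda_r(t)$ be the length of the interval $\{v\in[0,g(r)]:\psi(v)\ge t\}$.

\begin{lemma}[Sharing lemma]\label{lem:share}
Let $u,r_1,\ldots,r_p\ge0$, and write $r_J=\sum_{l\in J}r_l$. Then
$$\int_0^1\min_{J\subseteq[p]}\Bigl(g(u+r_J)+\sum_{l\notin J}\lambda_{r_l}(t)\Bigr)dt\le g\bigl(u+\alpha r_{[p]}\bigr).$$
\end{lemma}

\begin{proof}
Since $\psi$ is nondecreasing, the left side of~\eqref{eq:adm} equals $\int_0^1\min\{g(u+r)-g(u),\lambda_r(t)\}\,dt$. The function $\lambda_r$ is nonincreasing. Hence $\Lambda_r(q)=\int_q^1\lambda_r$ is convex, and for all $u,r\ge0$ there is $q=q(u,r)\in[0,1]$ with
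\begin{equation}\label{eq:one}
q\,g(u+r)+(1-q)g(u)+\Lambda_r(q)\le g(u+\alpha r).
\end{equation}

We show by induction on $p$ that for every $u\ge 0$ there is a random set $J\subseteq[p]$ with
\begin{equation}\label{eq:random}
\E\,g(u+r_J)+\sum_{l=1}^p\Lambda_{r_l}\bigl(\Pr[l\in J]\bigr)\le g\bigl(u+\alpha r_{[p]}\bigr).
\end{equation}
The case $p=0$ is trivial. Let $J_0,J_1\subseteq[p-1]$ be the random sets for $u$ and $u+r_p$, respectively. Put $u'=u+\alpha r_{[p-1]}$ and $q=q(u',r_p)$. Take $J=J_1\cup\{p\}$ with probability $q$, and $J=J_0$ otherwise. By convexity and the inductive hypothesis, the left side of~\eqref{eq:random} is at most $q\,g(u'+r_p)+(1-q)g(u')+\Lambda_{r_p}(q)$. Now apply~\eqref{eq:one}.

We replace $J$ by nested sets, in the way that is standard for submodular functions~\cite{Lov}. Relabel so that $q_l=\Pr[l\in J]$ is nonincreasing in $l$, and put $\delta_l=g(u+r_{[l]})-g(u+r_{[l-1]})$. Concavity gives $g(u+r_I)\ge g(u)+\sum_{l\in I}\delta_l$ for all $I\subseteq[p]$, with equality for initial segments. The sets $J(t)=\{l:q_l\ge t\}$ are initial segments, so
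$$\int_0^1g(u+r_{J(t)})\,dt=g(u)+\sum_lq_l\delta_l\le\E\,g(u+r_J).$$
Also $\int_0^1\sum_{l\notin J(t)}\lambda_{r_l}(t)\,dt=\sum_l\Lambda_{r_l}(q_l)$. The lemma follows from~\eqref{eq:random}.
\end{proof}

We need the following result of Anbalagan, Huang, Lovett, Norin, Vetta and Wu, which rests on a theorem of Haight~\cite{Hai} about difference sets. A vertex of a digraph \emph{dominates} a set if it has an arc to every element of that set.

\begin{theorem}[{\cite[Section 4]{AHLNVW}}]\label{thm:digraph}
For all positive integers $K,\ell$ there is a finite digraph with no directed cycle of length at most $K$, and in particular no loop, in which every set of at most $\ell$ vertices is dominated by some vertex.
\end{theorem}

Let $r_*>0$ satisfy $g(r_*)=\eta/2$, and choose integers in the following order:
$$T\ge\frac1{\eta r_*},\qquad K\ge\frac{T+1}{\alpha^T},\qquad m\ge\frac{4(K+1)^K}{\eta},\qquad \ell=Km^{K+4}+K(K+2)^K.$$
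Let $V$ be the vertex set of a digraph given by Theorem~\ref{thm:digraph}. Our ground set is $\Omega=[m]^V$, with the uniform probability measure $\mu$. A \emph{ranking} is a map $\pi:\Omega\to\{0,\frac1m,\ldots,\frac{m-1}m\}$ all of whose fibers have measure $1/m$.

\begin{lemma}[Relevant coordinates]\label{lem:relevant}
For every ranking $\pi$ there is $R(\pi)\subseteq V$ with $|R(\pi)|\le Km^{K+4}$ such that for all $I\subseteq V\setminus R(\pi)$ with $|I|\le K$, all $a\in[m]^I$ and all values $v$ of $\pi$,
\begin{equation}\label{eq:indep}
\Bigl|\mu(\pi=v\mid\omega_I=a)-\frac1m\Bigr|\le\frac1{m^2}.
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal family $I_1,\ldots,I_p$ of pairwise disjoint sets of size at most $K$, for each of which~\eqref{eq:indep} fails for some $a$ and $v$. Let $R(\pi)$ be their union. The function $f_{l,v}=\mu(\pi=v\mid\omega_{I_l})-1/m$ is the projection in $L_2(\mu)$ of $\mathbf 1_{\{\pi=v\}}$ onto the mean zero functions of $\omega_{I_l}$. These $p$ subspaces are mutually orthogonal, so Bessel's inequality gives $\sum_{l,v}\|f_{l,v}\|_2^2\le1$. Each $l$ contributes at least $m^{-K-4}$, whence $p\le m^{K+4}$.
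\end{proof}

Fix such a set $R(\pi)$ for each $\pi$. For $i\in V$ define
$$W(\pi,i)=\{\omega\in\Omega:\omega_i\le m\psi(\pi(\omega))\}.$$

A \emph{circuit} is a finite rooted forest in which each node $w$ that is not a leaf is labeled by a ranking $\pi_w$ and an \emph{index} $i_w\in V$. We require that $i_w$ dominates $R(\pi_w)$ and the indices of those children of $w$ that are not leaves.

Each node has an \emph{output} $O(w)\subseteq\Omega$ and a \emph{weight} $r(w)$. For a set $\U$ of nodes, $O(\U)$ denotes the union of the outputs and $r(\U)$ the sum of the weights. A leaf has output $\Omega$ and weight $1$. If $w$ has a nonempty set $\ch(w)$ of children, and $U=O(\ch(w))$, then
\begin{equation}\label{eq:gate}
O(w)=W(\pi_w,i_w)\cap U\cap\{\pi_w\le\mu(U)\},\qquad r(w)=\alpha\, r(\ch(w)).
\end{equation}
The output $O(\F)$ and the weight $r(\F)$ of a circuit $\F$ are those of its set of roots.

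\begin{lemma}[Growth lemma]\label{lem:growth}
A circuit $\F$ with at most $K$ nodes satisfies $\mu(O(\F))\le g(r(\F))+\eta/2$.
\end{lemma}

\begin{proof}
At most $K$ indices occur in $\F$, so they span no directed cycle. List the distinct indices as $i_1,\ldots,i_k$ in such a way that all arcs among them go from later to earlier ones. Put $\e_j=2((K+1)^j-1)/m$. We prove the following by induction on $j=0,\ldots,k$. If every node in a set $\U$ is a leaf or has its index among $i_1,\ldots,i_j$, then for all values of the conditioned coordinates,
\begin{equation}\label{eq:induct}
\mu\bigl(O(\U)\mid\omega_{i_{j+1}},\ldots,\omega_{i_k}\bigr)\le g(r(\U))+\e_j.
\end{equation}
The case $j=k$ gives the lemma, since $\e_k\le\eta/2$. If $j=0$, then $\U$ is empty or $r(\U)\ge1$, and~\eqref{eq:induct} is clear.

Let $j\ge1$. Let $w_1,\ldots,w_p$ be the nodes of $\U$ with index $i_j$, and let $\U'$ be the set of remaining nodes of $\U$. Put $u=r(\U')$ and $r_l=r(\ch(w_l))$, so that $r(\U)=u+\alpha r_{[p]}$. Fix the values of $\omega_{i_{j+1}},\ldots,\omega_{i_k}$. For $t\in(0,1]$, let $\mu_t$ be $\mu$ conditioned on these values and on $\omega_{i_j}=\lceil mt\rceil$.

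Every child of $w_l$ is a leaf or has an index earlier than $i_j$. Since $O(w_l)\subseteq O(\ch(w_l))$, the inductive hypothesis for $\U'\cup\bigcup_{l\in J}\ch(w_l)$ gives
\begin{equation}\label{eq:inJ}
\mu_t\Bigl(O(\U')\cup\bigcup_{l\in J}O(w_l)\Bigr)\le g(u+r_J)+\e_{j-1}\qquad\text{for all }J\subseteq[p].
\end{equation}

We also bound each output separately. Averaging the inductive hypothesis shows that $\mu(O(\ch(w_l)))\le g(r_l)+\e_{j-1}$. So by~\eqref{eq:gate}, at each point of $O(w_l)$ in the support of $\mu_t$, the value of $\pi_{w_l}$ lies in
$$\{v\in[0,1]:v\le g(r_l)+\e_{j-1},\ \psi(v)\ge t\}.$$
This is an interval of length at most $\lambda_{r_l}(t)+\e_{j-1}$. It contains at most $m(\lambda_{r_l}(t)+\e_{j-1})+1$ of the $m$ values of $\pi_{w_l}$. None of $i_j,\ldots,i_k$ belongs to $R(\pi_{w_l})$, because $i_j$ dominates that set. Hence~\eqref{eq:indep} applies, and
\begin{equation}\label{eq:notJ}
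\mu_t(O(w_l))\le\lambda_{r_l}(t)+\e_{j-1}+\frac2m.
\end{equation}

Combine~\eqref{eq:inJ} with~\eqref{eq:notJ} for $l\notin J$. As $\e_{j-1}+K(\e_{j-1}+2/m)=\e_j$, we get
$$\mu_t(O(\U))\le\min_{J\subseteq[p]}\Bigl(g(u+r_J)+\sum_{l\notin J}\lambda_{r_l}(t)\Bigr)+\e_j.$$
Integrating over $t$ and using Lemma~\ref{lem:share} proves~\eqref{eq:induct}.
\end{proof}

We define the cost as a least price of covering, as is usual in constructions of submeasures (see e.g.~\cite{Tal}).

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Roots have depth $0$. Let $\F_t$ be the circuit obtained from $\F$ by deleting the nodes of depth greater than $t$ and erasing the labels of the new leaves. The output in~\eqref{eq:gate} is monotone in $U$, so $O(\F_t)\supseteq O(\F)$. Define
$$P(\F)=\sum_{t=0}^Tr(\F_t),\qquad\Phi(A)=\inf\{P(\F):A\subseteq O(\F)\}.$$
The empty forest has price $P=0$, every other circuit has price at least $1$, and prices add under disjoint unions. Thus $\Phi$ is a cost.

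A single leaf shows that $\Phi\le T+1$. Since $P(\F_T)=P(\F)$, only circuits of depth at most $T$ and price at most $T+1$ are needed in the infimum. In such a circuit a node of depth $t$ contributes $\alpha^t\ge\alpha^T$ to $r(\F_t)$, so there are at most $K$ nodes. The infimum is therefore attained by a circuit with at most $K$ nodes, which we call \emph{optimal} for $A$. The price depends only on the underlying forest, so $\Phi$ takes at most $(K+2)^K$ values.

If $\mu(A)\ge\eta$ and $\F$ is optimal for $A$, then Lemma~\ref{lem:growth} gives $r(\F_t)\ge r_*$ for every $t$. Hence
\begin{equation}\label{eq:large}
\mu(A)\ge\eta\quad\Longrightarrow\quad\Phi(A)\ge(T+1)r_*\ge\frac1\eta.
\end{equation}

Let $\mathscr C$ be a chain. Order $\Omega$ so that the members of $\mathscr C$ are initial segments. Cut this order into $m$ equal blocks, and let $\pi$ take the values $0,\frac1m,\ldots,\frac{m-1}m$ on the successive blocks. Then $\pi\le\mu(F)$ on $F$ for every $F\in\mathscr C$.

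For each value that $\Phi$ takes on $\mathscr C$, select an optimal circuit for the largest member of $\mathscr C$ with this value. It is optimal for all members with this value. The selected circuits have at most $K(K+2)^K$ nodes in total. By the choice of $\ell$, some $i\in V$ dominates $R(\pi)$ and all the indices in these circuits. Set
$$W=W(\pi,i)\cap\{\pi\ge\eta\}.$$

There are no loops, so $i\notin R(\pi)$. Summing over the values $v$ of $\pi$, and using~\eqref{eq:indep} and the monotonicity of $\psi$, we find
$$\mu(W(\pi,i))\ge\sum_v\frac{\lfloor m\psi(v)\rfloor}{m}\Bigl(\frac1m-\frac1{m^2}\Bigr)\ge\frac1m\sum_v\psi(v)-\frac2m\ge\beta-\frac3m.$$
Since $\mu(\pi<\eta)\le\eta+1/m$, it follows that $\mu(W)\ge\beta-2\eta$.

Finally, let $F\in\mathscr C$ with $W\cap F\ne\emptyset$. Then $\mu(F)\ge\eta$. Let $\F$ be the selected circuit that is optimal for $F$. Make its roots the children of a new root labeled $(\pi,i)$. By the choice of $i$ the result is a circuit, and by~\eqref{eq:gate} its output contains $W\cap F$. Its price is $1+\alpha\sum_{t=0}^{T-1}r(\F_t)$. By~\eqref{eq:large},
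$$\Phi(W\cap F)\le1+\alpha\Phi(F)\le(\alpha+\eta)\Phi(F).\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm:profiles}}

Given a profile $g$ and $r,u\in[0,1]$, define $s\in[0,\min\{r,u\}]$ by
$$g(s)=g(r)+g(u)-g(r+u).$$

For the first assertion put $\vartheta=\frac{1-\alpha}{1+\alpha}$ and take
$$g(r)=1-(1-r)_+^2,\qquad\psi(v)=\min\Bigl\{1,\ \alpha^2+\frac{\alpha(1-\alpha)}{\sqrt{1-v}}\Bigr\},$$
with $\psi(1)=1$. Then $(1-\psi(g(r)))g'(r)=2(1-\alpha)(1-(1+\alpha)r)_+$, so
$$\Theta(r):=\int_0^{g(r)}(1-\psi)=\vartheta\,g((1+\alpha)r).$$
In particular $\int_0^1\psi=1-\vartheta=\frac{2\alpha}{1+\alpha}$. Inequality~\eqref{eq:adm} is equivalent to
\begin{equation}\label{eq:goal}
\Theta(r)-\Theta(s)\ge g(u+r)-g(u+\alpha r).
\end{equation}

If $u+\alpha r\ge1$, the right side vanishes and~\eqref{eq:goal} holds. From now on let $u+\alpha r\le1$, which implies $(1+\alpha)s\le1$. Expanding the squares and using concavity gives
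$$\Theta(r)\ge g(r)-g(\alpha r),\qquad\Theta(s)=g(s)-g(\alpha s)\le(1-\alpha)g(s).$$
If $r+u\le1$, then $g(s)=2ru$ and the right side of~\eqref{eq:goal} equals $g(r)-g(\alpha r)-2(1-\alpha)ru$. So~\eqref{eq:goal} holds in this case too.

It remains to treat the region $Q=\{(r,u)\in[0,1]^2:u+\alpha r\le1\le u+r\}$. There $1-s=\sqrt{(1-r)^2+(1-u)^2}$, and~\eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:convex}
\sqrt\vartheta\,\bigl(1-(1+\alpha)s\bigr)\ge\sqrt{\vartheta\bigl(1-(1+\alpha)r\bigr)_+^2+(1-u-\alpha r)^2}.
\end{equation}
The ray from $(1,1)$ through a point of $Q$ meets $Q$ in a segment with one end on $u+\alpha r=1$ and the other on $u+r=1$. We have proved~\eqref{eq:convex} at both ends. Along the segment its left side is affine and its right side is convex, so it holds throughout. This proves the first assertion.

For the second assertion, define on $[0,1]$
$$G(t)=27t-15t^2+t^3,\qquad\varphi(t)=\min\Bigl\{27-\frac t3,\ 30-6t\Bigr\},$$
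and let $g$ be the profile that equals $G/13$ on $[0,1]$. We claim that
\begin{equation}\label{eq:first}
B:=rG'(u)-\int_s^r\varphi(t)\,dt\ge0.
\end{equation}

Suppose first that $r+u\le1$. Then $27s\ge G(s)=30ru-3ru(r+u)\ge27ru$, so $s\ge ru$. Using $\varphi(t)\le27-t/3$ and $27s\ge G(s)+14s^2$, we obtain
$$B\ge27s-30ru+3ru^2+\frac{r^2-s^2}6\ge\frac{83s^2-18r^2u+r^2}{6}\ge\frac{r^2}6\bigl(83u^2-18u+1\bigr)\ge0.$$

Now suppose that $r+u\ge1$. Put $x=1-r$, $y=1-u$ and $z=\sqrt{x^2+y^2}$, so that $x\le u$ and $z\le1$. The function $H(x)=13-G(1-x)=12x^2+x^3$ satisfies $H(1-s)=H(x)+H(y)\le H(z)$, whence $1-s\le z$. Moreover $G'(u)=24y+3y^2$ and $\varphi(1-v)=24+6v-\frac{17}3(v-\frac8{17})_+$. Therefore
$$B\ge24(x+y-xy-z)-3xy^2+E,\qquad\text{where }E=\frac{17}3\int_x^z\Bigl(v-\frac8{17}\Bigr)_+dv.$$
We have $(x+y-xy)^2-z^2=xy\bigl(2u-x(2-y)\bigr)\ge xy^2u$, while $x+y-xy+z\le2$. Hence
$$B\ge3xy^2(4u-1)+E.$$
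This is nonnegative if $u\ge1/4$. If $u<1/4$, then $x<1/4$ and $z>3/4$, so
$$E\ge\frac{17}6\Bigl(\frac34-\frac8{17}\Bigr)^2=\frac{361}{1632}>\frac3{16}\ge3u(1-4u)\ge3xy^2(1-4u).$$
This proves~\eqref{eq:first}.

Define $\psi_0$ by $\psi_0(g(t))=\varphi(t)/G'(t)$, with $\psi_0(1)=\infty$. It is increasing, because $G'(t)=3(1-t)(9-t)$ and $\varphi(t)/(1-t)$ is the minimum of two increasing functions. A change of variables and~\eqref{eq:first} give
$$\int_0^1\psi_0=\frac1{13}\Bigl(27-\frac{27}{34}\Bigr)=\frac{891}{442},\qquad\int_{g(s)}^{g(r)}\psi_0\le rg'(u).$$

Put $\kappa=\sqrt\alpha$ and $\psi=\alpha(1-\kappa)^2\min\{\psi_0,1/\kappa\}$. This function is nondecreasing and takes values in $[0,1]$. Let $r'=\min\{r,(1-u)/\kappa\}$. Since $g(r)-g(s)\le1-g(u)\le(1-u)g'(u)$,
$$\int_{g(s)}^{g(r)}\psi\le\alpha(1-\kappa)^2r'g'(u).$$
On the other hand $\alpha r'\le\kappa(1-u)$, so the formula $G'(1-y)=24y+3y^2$ shows that $g'(u+\alpha r')\ge(1-\kappa)^2g'(u)$. By concavity,
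$$g(u+\alpha r)-g(u)\ge\alpha r'g'(u+\alpha r')\ge\alpha(1-\kappa)^2r'g'(u).$$
Thus~\eqref{eq:adm} holds. By monotone convergence, $\alpha^{-1}\int_0^1\psi\to\frac{891}{442}$ as $\alpha\to0$, which completes the proof.\qed

\end{document}
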